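\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}

\title{Balanced labels on infinite trees by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An aperiodic binary word is balanced exactly when it is mechanical, that
  is, obtained by rounding an affine function. Gast and Gaujal extended
  this to unordered infinite trees: mechanical trees are strongly balanced,
  and a strongly balanced tree is mechanical if it is irrational and
  ultimately mechanical if it is rational. In this paper we give a short,
  self-contained proof of their theorem. It rests on the fact that sums
  over two ranges of levels can be taken in either order. This identity,
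  used twice, produces the density and bounds the number of exceptional
  nodes. The minimal factor complexity of irrational strongly balanced
  trees follows in a few more lines.
\end{abstract}

\section{Introduction}

What does a labeling by zeros and ones look like when any two regions of
the same shape contain the same number of ones, up to one unit? For infinite
words the answer goes back to Morse and Hedlund \cite{MH} (see also
\cite[Chapter 2]{Lothaire}). Apart from a finite prefix, which is needed
only in the ultimately periodic case, such a {\it balanced} word is {\it
mechanical}: its partial sums are the rounded values of an affine function.
These words also give optimal policies in several routing and scheduling
problems \cite{Hajek,AGH}.

The aperiodic balanced words, or {\it Sturmian words}, have been generalized
to trees in several ways. Berstel, Boasson, Carton and Fagnot \cite{BBCF}
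consider ordered rooted trees, and Kim and Lim \cite{KL} consider colorings
of unrooted regular trees. Both start from minimal factor complexity rather
than from balance.

Another extension, to rooted trees with unordered children, is due to Gast
and Gaujal \cite{GG,GGj}. Their main theorem \cite[Theorem 4.1]{GG} shows
that the link between balance and mechanicity survives in this setting.
Their proof obtains the density from a Cauchy sequence and continues with
five lemmas, which include a minimal counterexample argument and a tiling of
factors by blocks. To relate the density to the rationality of the tree, it
then uses a recursion on phases, a description of the set of all phases, and
a characterization of rational trees by their complexity
\cite[Proposition 4.2.1, Section 4.3.1, Theorems 3.1 and 4.2]{GG}. We know
of no proof by other authors. Our numbering and comparisons refer to the
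preprint \cite{GG}; we have not been able to consult the proofs in the
journal version \cite{GGj}.

Our aim is a simpler proof of the whole theorem, and there are two new
steps. First, the operators that sum a function over a range of levels
commute. One application of this fact gives the density with an error bound
for all shapes at once, and a second one counts the nodes where the bound is
attained. Second, when the density is rational, the errors form an
eventually periodic sequence of functions on the {\it whole} tree. This
yields ultimate mechanicity and rationality together. No Cauchy estimate,
tiling, study of phases or complexity criterion is needed. The second step
also replaces \cite[Lemma 4.2.3]{GG}, which does not hold as stated (see
Section~\ref{sec:examples}).

The other ingredients are borrowed, although we prove all of them. The idea
of bounding the number of exceptional factors, and the bound itself, come
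from \cite[Lemma 4.2.4]{GG}. Sorting the children of a node by their numbers
of ones is done for mechanical trees in the proof of
\cite[Proposition 4.2.1]{GG}; we observe that it only requires strong
balance. Viewing a mechanical sequence as a path in a half-open strip is
standard \cite{Reveilles}, as is choosing its phase as an extremum
\cite{Lothaire,GG}. Locating a slope between lower and upper ratios is
familiar from the study of Beatty sequences \cite{GLL,BF}.

Section~\ref{sec:trees} sets up the notation. Section~\ref{sec:main} proves
the theorem and then computes the factor complexity.
Section~\ref{sec:examples} contains three examples.

\section{Infinite Trees}\label{sec:trees}

Throughout, $T$ is an infinite tree with root $r$, in which every node $v$
has $d\geq 2$ unordered children and a label $\ell(v)\in\{0,1\}$.

\subsection{Factors, rationality and density}

A {\it shape} is a non-empty set $I=[a,b)=\{a,\dots,b-1\}$ of consecutive
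non-negative integers, and $|I|=b-a$. The {\it factor of shape $I$} at $v$
consists of the descendants of $v$ whose distance to $v$ belongs to $I$,
where $v$ is its own descendant at distance $0$. It has
$S(I)=\sum_{i\in I}d^i$ nodes, and $h_I(v)$ denotes the number of those
labeled $1$.

The complete subtrees, of shape $[0,n)$, are called {\it factors of size
$n$}. For them we write $S(n)$ and $h_n$, and we set $S(0)=0$ and
$h_0=0$.\footnote{The shape $[k,k+n)$ is called ``size $n$ and width $k$''
in \cite{GG}. Complete subtrees are also said there to have width $1$.
Whichever index they receive, they are among the factors to which strong
balance applies, since it is stated there to contain balance as a special
case.}

The {\it complexity} $\mathcal{P}(n)$ is the number of factors of size $n$,
up to isomorphism of labeled rooted trees. The tree is {\it Sturmian} if
$\mathcal{P}(n)=n+1$ for all $n\geq1$.

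Two nodes are {\it equivalent} if their factors of size $n$ are isomorphic
for every $n$. The classes are the vertices of the minimal graph of
\cite{GG}. The tree is {\it rational} if there are finitely many classes,
and {\it irrational} otherwise. It is {\it irreducible} if every node has a
descendant in every class. Finally, it has {\it density} $\alpha$ if
$h_n(v)/S(n)\to\alpha$ for every node $v$.

\subsection{Sums over descendants}

For a real function $f$ on the nodes, let $Af(v)$ be the sum of $f$ over the
children of $v$, and put
\[ A_I=\sum_{i\in I}A^i. \]
Thus $A_If(v)$ is the sum of $f$ over the factor of shape $I$ at $v$. In
particular $h_I=A_I\ell$. Given a real number $\alpha$, the {\it errors} are
the functions
\[ e_I=h_I-\alpha S(I)=A_I(\ell-\alpha), \qquad e_n=h_n-\alpha S(n), \]
so that $e_0=0$ and $e_{[a,b)}=e_b-e_a$. Polynomials in $A$ commute, and
$A^jA_I=A_{I+j}$. Hence, for all shapes $I,J$ and all $j\geq0$,
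\begin{equation}\label{eq:commute}
  A_Jh_I=A_Ih_J,\qquad A_Je_I=A_Ie_J,\qquad A^je_I=e_{I+j}.
\end{equation}

\section{Strongly Balanced and Mechanical Trees}\label{sec:main}

We first express both notions in terms of the errors. Strong balance gives
$|e_I|\leq1$, while mechanicity means $|e_I|<1$. The theorem then comes down
to the cases of equality.

\subsection{Strongly balanced trees}

\begin{defi}[Strongly balanced tree]
  The tree $T$ is strongly balanced if $|h_I(u)-h_I(v)|\leq1$ for every
  shape $I$ and all nodes $u,v$.
\end{defi}

\begin{prop}[Density and errors]\label{prop:errors}
  A strongly balanced tree has a density $\alpha\in[0,1]$. For this
  $\alpha$ and every shape $I$, we have $|e_I(v)|\leq1$ at all nodes $v$,
  with equality at no more than $|I|$ nodes.
\end{prop}

\begin{proof}
  Let $m_I$ and $M_I$ be the minimum and the maximum of $h_I$. By
  \eqref{eq:commute}, for all shapes $I$ and $J$,
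  \[ m_I\,S(J)\;\leq\;A_Jh_I(r)\;=\;A_Ih_J(r)\;\leq\;M_J\,S(I). \]
  So $m_I/S(I)\leq M_J/S(J)$, and the number
  $\alpha=\sup_I m_I/S(I)\in[0,1]$ satisfies
  \begin{equation}\label{eq:between}
    m_I\leq\alpha S(I)\leq M_I\qquad\text{for every shape } I.
  \end{equation}
  Since $M_I-m_I\leq1$, this gives $|e_I|\leq1$. In particular $\alpha$ is
  the density.

  Suppose that $|e_I|=1$ at some node. Then $\alpha S(I)$ is an endpoint of
  $[m_I,M_I]$, so either $e_I\geq0$ everywhere or $e_I\leq0$ everywhere.
  Using \eqref{eq:commute} again, with $J=[0,N)$, we get
  \[ \sum_{\mathrm{depth}(v)<N}|e_I(v)|
     \;=\;|A_Je_I(r)|\;=\;|A_Ie_J(r)|
     \;=\;\Big|\sum_{i\in I}e_{J+i}(r)\Big|\;\leq\;|I|. \]
  As $N$ is arbitrary, at most $|I|$ nodes satisfy $|e_I(v)|=1$.
\end{proof}

\begin{prop}[Counts determine factors]\label{prop:counts}
  In a strongly balanced tree, the numbers $h_1(v),\dots,h_n(v)$ determine
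  the factor of size $n$ at $v$ up to isomorphism.
\end{prop}

\begin{proof}
  There are no nodes $u,v$ and integers $i,j$ such that
  \begin{equation}\label{eq:cross}
    h_i(u)>h_i(v)\quad\text{and}\quad h_j(u)<h_j(v),
  \end{equation}
  for the values of $h_j-h_i$ at $u$ and $v$ would differ by at least $2$,
  contradicting strong balance. The children of a node $v$ can therefore be
  numbered so that
  \[ h_n(v_0)\leq\dots\leq h_n(v_{d-1})\leq h_n(v_0)+1
     \qquad\text{for all } n. \]
  These $d$ integers add up to $h_{n+1}(v)-h_1(v)$, which forces
  \[ h_n(v_i)=\Big\lfloor\frac{h_{n+1}(v)-h_1(v)+i}{d}\Big\rfloor. \]
  So $h_1(v),\dots,h_{n+1}(v)$ determine the label $h_1(v)$ of $v$ and the
  values of $h_1,\dots,h_n$ at each child. The result follows by induction
  on $n$.
\end{proof}

\subsection{Mechanical trees}

\begin{defi}[Mechanical tree]
  Let $\alpha\in[0,1]$. A node $v$ is $\alpha$-mechanical if, for some
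  phase $\phi\in[0,1)$,
  \[ h_n(v)=\lfloor S(n)\alpha+\phi\rfloor\ \text{ for all } n,
     \qquad\text{or}\qquad
     h_n(v)=\lceil S(n)\alpha-\phi\rceil\ \text{ for all } n. \]
  The tree is mechanical (resp.\ ultimately mechanical) if, for some
  $\alpha$, all its nodes (resp.\ all but finitely many) are
  $\alpha$-mechanical.
\end{defi}

\begin{prop}[Characterization of mechanical nodes]\label{prop:mech}
  A node $v$ is $\alpha$-mechanical if and only if $|e_I(v)|<1$ for every
  shape $I$.
\end{prop}

\begin{proof}
  Since $h_n(v)$ is an integer, the two formulas of the definition say that
  all the numbers $e_n(v)$ lie in $(\phi-1,\phi]$, respectively in
  $[-\phi,1-\phi)$. As $\phi$ ranges over $[0,1)$, these are all the
  half-open intervals of length $1$ that contain $e_0(v)=0$.

  If the $e_n(v)$ lie in such an interval, then $|e_b(v)-e_a(v)|<1$ for all
  $a<b$. Conversely, assume these inequalities and let $s=\sup_n e_n(v)$.
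  The $e_n(v)$ lie in $[s-1,s]$ and cannot occupy both endpoints, so they
  lie in a half-open interval of length $1$.
\end{proof}

\subsection{Equivalence of the two notions}

\begin{theorem}[Gast and Gaujal]\label{th:main}
  Let $T$ be a tree.
  \begin{enumerate}
    \renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
  \item If $T$ is mechanical, then it is strongly balanced.
  \item If $T$ is strongly balanced and irrational, then it is mechanical.
  \item If $T$ is strongly balanced and rational, then it is ultimately
    mechanical.
  \end{enumerate}
\end{theorem}

Only the case of a rational density needs a further argument.

\begin{lemma}\label{lem:rational}
  A strongly balanced tree whose density $\alpha$ is a rational number is
  both ultimately mechanical and rational.
\end{lemma}

\begin{proof}
  Choose $a<b$ such that $S(a)$ and $S(b)$ are congruent modulo the
  denominator of $\alpha$, and let $I=[a,b)$. Then $e_I$ takes integer
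  values, so by Proposition~\ref{prop:errors} it vanishes outside a finite
  set of nodes. For every $j$ larger than the depths of these nodes,
  \begin{equation}\label{eq:periodic}
    e_{b+j}-e_{a+j}=A^je_I=0\qquad\text{on the whole tree.}
  \end{equation}
  The sequence of functions $(e_n)$ is thus eventually periodic, and there
  is an $N$ such that each of its terms is one of $e_0,\dots,e_N$.

  It follows that there are only finitely many distinct functions $e_J$, as
  $J$ ranges over all shapes. By Proposition~\ref{prop:errors}, each of
  them satisfies $|e_J|<1$ outside a finite set. By
  Proposition~\ref{prop:mech}, all but finitely many nodes are
  $\alpha$-mechanical.

  It also follows that two nodes with the same values of $h_1,\dots,h_N$
  have the same value of $h_n$ for every $n$. They are then equivalent by
  Proposition~\ref{prop:counts}. Hence there are at most $2^N$ classes.
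\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  If $T$ is mechanical, Proposition~\ref{prop:mech} puts all the integers
  $h_I(v)$ in the open interval $(\alpha S(I)-1,\alpha S(I)+1)$. Any two of
  them differ by at most $1$, which is (i).

  Now let $T$ be strongly balanced, with density $\alpha$. If
  $\alpha\notin\mathbb{Q}$, then no $e_I(v)$ is an integer, so $|e_I(v)|<1$
  by Proposition~\ref{prop:errors} and $T$ is mechanical by
  Proposition~\ref{prop:mech}. If $\alpha\in\mathbb{Q}$, then $T$ is
  rational and ultimately mechanical by Lemma~\ref{lem:rational}. An
  irrational tree must fall in the first case, which proves (ii). In both
  cases $T$ is ultimately mechanical, which proves (iii).
\end{proof}

As in \cite[Lemma 4.2.5]{GG}, an irreducible strongly balanced tree is
mechanical. Indeed, take a node deeper than all the non-mechanical ones. Its
descendants are $\alpha$-mechanical, and every node is equivalent to one of
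them.

\subsection{Consequence for the complexity}

The same propositions give the companion result \cite[Theorem 4.2]{GG}. It
is stated there in terms of densities of the form $p/S(I)$ with $p$ an
integer. By the first sentence of the proof of Lemma~\ref{lem:rational},
these are exactly the rational densities.

\begin{theorem}[Gast and Gaujal]
  A strongly balanced tree of density $\alpha$ is rational if
  $\alpha\in\mathbb{Q}$, and Sturmian otherwise.
\end{theorem}

\begin{proof}
  The first case is in Lemma~\ref{lem:rational}. If
  $\alpha\notin\mathbb{Q}$, the inequalities \eqref{eq:between} are strict,
  so every $h_I$ takes exactly two values, which are consecutive. For
  $j\geq1$, let $U_j$ be the set of nodes where $h_j$ takes its larger
  value. These sets are non-empty and proper. Any two are nested, because
  \eqref{eq:cross} is impossible. They are distinct, because $U_i=U_j$ with
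  $i<j$ would make $h_{[i,j)}$ constant.

  Hence $U_1,\dots,U_n$ cut the set of nodes into exactly $n+1$ parts, that
  is, $(h_1,\dots,h_n)$ takes exactly $n+1$ values. This vector and the
  factor of size $n$ determine each other by
  Proposition~\ref{prop:counts}, so $\mathcal{P}(n)=n+1$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples show the scope of the statements above. None of them
is used in the proofs.

\begin{enumerate}
\item \emph{Mechanical trees of every density} -- We recall the construction
  of \cite[Proposition 4.2.1]{GG}. Fix $\alpha\in[0,1]$ and give the root
  any phase in $[0,1)$. A node of phase $\phi$ receives the label
  $\lfloor\alpha+\phi\rfloor$, and its children receive the phases
  $(\theta+i)/d$ for $0\leq i<d$, where $\theta$ is the fractional part of
  $\alpha+\phi$. Hermite's identity
  $\sum_{i=0}^{d-1}\lfloor x+i/d\rfloor=\lfloor dx\rfloor$ gives
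  \[ \lfloor\alpha+\phi\rfloor
     +\sum_{i=0}^{d-1}\Big\lfloor S(n)\alpha+\frac{\theta+i}{d}\Big\rfloor
     =\lfloor S(n+1)\alpha+\phi\rfloor, \]
  so the tree is mechanical by induction on $n$.

\item \emph{A tree that is only ultimately mechanical} -- Following
  \cite{GG}, put a single $1$ at a node $u$ of depth $D\geq1$. This tree is
  strongly balanced with density $0$. Its non-mechanical nodes are the
  $D+1$ nodes of the path from $r$ to $u$. They all satisfy $e_I=1$ for
  $I=[0,D+1)$, so the bound of Proposition~\ref{prop:errors} is attained.

  In this tree no factor of shape $[D+1,D+2)$ contains a $1$. It is
  therefore a counterexample to \cite[Lemma 4.2.3]{GG}, which asserts that
  a tree is mechanical as soon as some $h_I$ is constant. In fact, by
  \eqref{eq:periodic}, some $h_I$ is constant in every strongly balanced
  tree of rational density. This is why the proof of
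  Lemma~\ref{lem:rational} discards the exceptional nodes of finitely many
  shapes, and not of a single one.

\item \emph{Words} -- The proofs remain valid for $d=1$. A tree is then an
  infinite word, $A$ is the shift, $S(n)=n$, and rational means ultimately
  periodic. Theorem~\ref{th:main} becomes the theorem of Morse and Hedlund
  recalled in the introduction.
\end{enumerate}

\end{document}
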